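\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\title[Fixed points of Frobenius complements]{Fixed points of Frobenius complements and the exponent of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{problem}[theorem]{\sc Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sexp}{\exp^{*}}

\begin{document}

\begin{abstract}
Let $FH$ be a Frobenius group with kernel $F$ and complement $H$ acting on a finite group $G$ so that $C_G(F)=1$. We show that the exponent of $G$ cannot be bounded in terms of $|FH|$ and the exponent of $C_G(H)$. This answers a question of Khukhro, Makarenko and Shumyatsky. For every prime $p$ there are counterexamples in which $G$ is a $p$-group and $C_G(H)$ is abelian. We also show that if $C_G(H)$ has squarefree exponent $m$ and every prime divisor of $|F|$ exceeds $(2m)^{|H|}$, then the exponent of $G$ is $\{m,|FH|\}$-bounded.
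\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group acts by automorphisms on a finite group $G$. Zelmanov's solution of the restricted Burnside problem \cite{Z1} made it possible to recover information on the exponent of $G$ from the fixed-point subgroups of the action. The first result of this kind is due to Khukhro and Shumyatsky \cite{KS}.

\begin{theorem}\label{KS}
Let $q$ be a prime and let a noncyclic group $A$ of order $q^2$ act on a finite $q'$-group $G$. If $C_G(a)$ has exponent dividing $m$ whenever $1\neq a\in A$, then $G$ has $\{m,q\}$-bounded exponent.
\end{theorem}

Acciarri and Shumyatsky \cite{AS} extended this theorem to the terms of the derived series and of the lower central series. Their tool was the family of $A$-special subgroups, which is built from the centralizers by repeatedly taking commutators and intersecting with centralizers.

A parallel line of research was prompted by Mazurov's Problem 17.72 in the Kourovka Notebook \cite{Kou}. It deals with a Frobenius group $FH$, with kernel $F$ and complement $H$, acting on $G$ so that $C_G(F)=1$. Khukhro, Makarenko and Shumyatsky \cite{KMS} proved that the order and the rank of $G$ are then bounded in terms of $|H|$ and the corresponding parameter of $C_G(H)$, and that $G$ is nilpotent whenever $C_G(H)$ is. These results hold for every kernel and need no coprimeness assumption. For the exponent they obtained the following theorem \cite[Theorem 3.4]{KMS}, again without assuming coprimeness.

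\begin{theorem}\label{KMS}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act on a finite group $G$. If $C_G(F)=1$ and $C_G(H)$ has exponent $e$, then $G$ has $\{e,|FH|\}$-bounded exponent.
\end{theorem}

Its proof rests on Kreknin's theorem on Lie algebras with a fixed-point-free automorphism, and so it uses the cyclicity of $F$ in an essential way. The same authors asked whether this assumption can be removed \cite[Problem 18.67]{Kou}.

\begin{problem}\label{problem}
Let a Frobenius group $FH$ with kernel $F$ and complement $H$ act on a finite group $G$ so that $C_G(F)=1$. Is the exponent of $G$ bounded in terms of $|FH|$ and the exponent of $C_G(H)$?
\end{problem}

The only earlier result for a noncyclic kernel known to us is due to Shumyatsky \cite{Sh12}, who gave a positive answer for coprime actions of the Frobenius group of order $12$.

In this paper we show that the answer to Problem \ref{problem} is negative. For every prime $p$, Theorem \ref{negative} provides a single Frobenius group acting on finite $p$-groups $G$ of unbounded exponent, with $C_G(F)=1$ and with $C_G(H)$ abelian of exponent dividing $p$ (dividing $4$ if $p=2$). The case $p=3$ shows that coprimeness cannot be dropped from the result of \cite{Sh12}. Every Frobenius complement of odd order occurs in a counterexample (Corollary \ref{odd}), whereas a complement of order $2$ never does (Proposition \ref{two}).

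In these examples $|F|$ is divisible by a small prime, and this is not an accident. Theorem \ref{positive} gives a positive answer, for an arbitrary kernel, if $C_G(H)$ has squarefree exponent $m$ and all prime divisors of $|F|$ exceed $(2m)^{|H|}$. The same conclusion holds if $C_G(H)$ has any exponent $e$ and derived length $d$, with $m=e^d$.

Our proof of Theorem \ref{positive} resembles the Lie-theoretic part of \cite{AS}. The conjugates of $C_G(H)$ generate $G$, but a commutator of elements taken from two of them need not lie in a third, so Zelmanov's theorem cannot be applied to them. We pass to a family of special subspaces of the associated Lie algebra which is closed under commutation. (The use of eigenvectors for this purpose goes back to \cite{KS}.) In \cite{AS} the members of the family inherit ad-nilpotency because they lie inside the subgroups on which the hypothesis is imposed. Here they do not. Instead we recover a power of a special element from the same power of its trace over $H$. This is possible unless the characters of $F$ satisfy a certain short linear relation. When there is no such relation we obtain Theorem \ref{positive}. The counterexamples are groups in which such relations occur and the special subspaces fail to be ad-nilpotent. Once they are written down, they can be checked by a direct calculation, which we do in Section 3. Sections 4--6 contain the proof of the positive result, and Section 7 treats complements of order $2$.

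The limits of these results should be stated. In all our counterexamples $p$ divides $|H|$, so they say nothing about coprime actions. We do not settle part (b) of Mazurov's problem, which asks for a bound independent of $|F|$ when $GF$ is also a Frobenius group. Nor do we prove Theorem \ref{positive} with the ordinary exponent in place of the strong exponent of Definition \ref{strong}.

A quantity is called $\{a,b,\dots\}$-bounded if it has an upper bound that depends on $a,b,\dots$ alone. The symbol $FH$ always denotes a finite Frobenius group with kernel $F$ and complement $H$.

\section{Preliminary results}

Recall that $F$ is nilpotent. If $Z$ is a proper $H$-invariant normal subgroup of $F$, then $(F/Z)H$ is again a Frobenius group. The following facts are Lemma 2.2, Theorem 2.3, Lemma 2.4 and Lemma 2.6 of \cite{KMS}.

\begin{lemma}\label{facts}
Let $FH$ act on a finite group $G$ so that $C_G(F)=1$.
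\begin{enumerate}
\item If $N$ is an $FH$-invariant normal subgroup of $G$, then $C_{G/N}(F)=1$ and $C_{G/N}(H)=C_G(H)N/N$.
\item $G=\langle C_G(H)^f\mid f\in F\rangle$.
\item For every prime $p$ the group $G$ has an $FH$-invariant Sylow $p$-subgroup.
\end{enumerate}
\end{lemma}

By (2), applied to the Sylow subgroups in (3), every prime divisor of $|G|$ divides the exponent of $C_G(H)$. Hence in order to bound the exponent of $G$ it is enough to deal with $FH$-invariant $p$-subgroups.

\begin{definition}\label{strong}
For a finite $p$-group $P$ put $P_{(0)}=P$ and $P_{(i+1)}=\langle x^p\mid x\in P_{(i)}\rangle$. The \emph{strong exponent} $\sexp P$ is $p^k$, where $k$ is least with $P_{(k)}=1$. For an arbitrary finite group $X$, we let $\sexp X$ be the product of the strong exponents of its Sylow subgroups, one for each prime.
\end{definition}

\begin{lemma}\label{sexp}
Let $X$ be a finite group of exponent $e$.
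\begin{enumerate}
\item The number $\sexp X$ is a multiple of $e$ and a divisor of $|X|$. If $Y\leq X$, then $\sexp Y$ divides $\sexp X$.
\item If $e$ is squarefree, then $\sexp X=e$.
\item If $X$ is soluble of derived length $d$, then $\sexp X$ divides $e^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is a $p$-group. If $X_{(i)}\neq1$, then $X_{(i)}/X_{(i+1)}$ is a nontrivial group of exponent $p$. Moreover $Y_{(i)}\leq X_{(i)}$ for all $i$. This gives (1), and (2) is clear. If $e=p^a$, then $X_{(a)}\leq X'$, and (3) follows by induction on $d$.
\end{proof}

The next lemma excludes the linear relations mentioned in the introduction. For cyclic groups, arguments of this type appear in \cite[Section 4]{KMS}.

\begin{lemma}\label{vertex}
Let $q$ be a prime, $H$ a finite group and $\Gamma$ a right $\F_qH$-module in which no nontrivial element of $H$ fixes a nonzero vector. Suppose that $0\neq\chi\in\Gamma$ and
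\[
\chi h_1+\dots+\chi h_k=k\chi
\]
for some $h_1,\dots,h_k\in H$. If $q>(2k)^{|H|}$, then $h_1=\dots=h_k=1$.
\end{lemma}

\begin{proof}
Assume that $B=\langle h_1,\dots,h_k\rangle$ is nontrivial. In the group ring $\Z B$ put $\eta=k-h_1-\dots-h_k$ and $s=\sum_{b\in B}b$. Since $\eta s=0$, left multiplication by $\eta$ induces an endomorphism of the free abelian group $M=\Z B/\Z s$. Let $\Delta$ be its determinant.

Give $\mathbb CB$ the inner product for which $B$ is an orthonormal basis, and identify $M\otimes\mathbb C$ with the orthogonal complement of $s$. The elements of $B$ act by unitary maps, so $|\Delta|\leq(2k)^{|B|-1}$. If $\eta v=0$, then $v$ is the average of the vectors $h_jv$, all of which have the same length as $v$. Thus $h_jv=v$ for all $j$, whence $v\in\mathbb Cs$. Therefore $\Delta\neq0$, and $M/\eta M$ has order $|\Delta|$.

The vector $\chi s$ is fixed by $B$, so $\chi s=0$. By hypothesis $\chi\eta=0$. Hence $a\mapsto\chi a$ induces a homomorphism $M/\eta M\to\Gamma$, and its image contains $\chi$. It follows that $q$ divides $\Delta$, a contradiction.
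\end{proof}

\section{The counterexamples}

In this section we solve Problem \ref{problem}.

\begin{theorem}\label{negative}
For every prime $p$ there exist a Frobenius group $FH$ and finite $p$-groups $G_n$, $n\geq2$, on each of which $FH$ acts faithfully, such that
\begin{enumerate}
\item $C_{G_n}(F)=1$;
\item $C_{G_n}(H)$ is abelian, of exponent dividing $p$ if $p$ is odd and dividing $4$ if $p=2$;
\item the exponent of $G_n$ is at least $n$.
\end{enumerate}
For odd $p$ the kernel is elementary abelian of order $2^{p-1}$ and $|H|=p$. For $p=2$ the kernel is elementary abelian of order $9$ and $H$ is cyclic of order $4$.
\end{theorem}

The groups $G_n$ will be congruence subgroups over $R=K[t]/(t^n)$, where $K$ is a finite field of characteristic $p$. The matrices over $R$ that are congruent to $1$ modulo $t$ form a finite $p$-group. In particular $1+tR$ is a $p$-group. We write $E_{ij}$ for the matrix units.

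We begin with odd primes. For $p=3$ the underlying action is that of the group of order $12$ on the three-dimensional simple Lie algebra, which was used in \cite[Section 5]{KMS} to show that nilpotency results fail for noncyclic kernels. The new point is that when the characteristic equals $|H|$ the fixed points of $H$ are unipotent.

\begin{lemma}\label{oddp}
Theorem \ref{negative} holds for odd $p$.
\end{lemma}

\begin{proof}
Take $K=\F_p$ and
\[
G_n=\{g\in GL_p(R)\mid g^{T}g=1,\ g\equiv1 \pmod t\}.
\]
Let $F$ consist of the matrices $\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_p)$ with $\varepsilon_i=\pm1$ and $\varepsilon_1\cdots\varepsilon_p=1$. Let $H=\langle h\rangle$, where $h$ is the permutation matrix of the cycle $(1,2,\dots,p)$. An element of $F$ commuting with $h$ is scalar, and $-1\notin F$ because $p$ is odd. Since $H$ has prime order, $FH$ is a Frobenius group. It consists of orthogonal matrices and so acts on $G_n$ by conjugation.

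Let $g=(g_{ij})\in C_{G_n}(F)$. As $p\geq3$, for any $i\neq j$ some element of $F$ has $\varepsilon_i=-\varepsilon_j$. Hence $g_{ij}=-g_{ij}$, and $g$ is diagonal. Its diagonal entries lie in $1+tR$ and have square $1$. Thus $g=1$.

The matrices commuting with $h$ are the circulants, which form the commutative ring $R[h]$. So $C_{G_n}(H)$ is abelian. Let $g=\sum_ia_ih^i$ be an element of it, and put $a=\sum_ia_i\in1+tR$. Both $g$ and $g^T=\sum_ia_ih^{-i}$ multiply the vector $(1,\dots,1)^T$ by $a$. Therefore $a^2=1$, and so $a=1$. Now
\[
g^p=\sum_ia_i^ph^{ip}=\sum_ia_i^p=a^p=1.
\]

For $i\neq j$ put $J_{ij}=E_{ij}-E_{ji}$ and $u_{ij}=(1+tJ_{ij})(1-tJ_{ij})^{-1}$. Then $u_{ij}^T=u_{ij}^{-1}$, so $u_{ij}\in G_n$. We have
\[
u_{ij}^{p^k}=\bigl(1+t^{p^k}J_{ij}^{p^k}\bigr)\bigl(1-t^{p^k}J_{ij}^{p^k}\bigr)^{-1},
\]
and $J_{ij}^{p^k}=\pm J_{ij}$ because $J_{ij}^3=-J_{ij}$. Hence $u_{ij}^{p^k}=1$ only if $p^k\geq n$. This proves (3).

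Finally, $u_{ij}\equiv1+2tJ_{ij}\pmod{t^2}$. So an element of $FH$ acting trivially on $G_n$ commutes with all the $J_{ij}$. It then commutes with all $J_{ij}^2=-E_{ii}-E_{jj}$, hence with all $E_{ii}$, and it follows that it is scalar. The only scalar matrix in $FH$ is $1$, so the action is faithful.
\end{proof}

For $p=2$ we use the smallest exceptional case of Theorem B of Hall and Higman \cite{HH}.

\begin{lemma}\label{evenp}
Theorem \ref{negative} holds for $p=2$.
\end{lemma}

\begin{proof}
Take $K=\F_4$, let $\omega\in K$ have order $3$, and put
\[
G_n=\{g\in SL_3(R)\mid g\equiv1\pmod t\}.
\]
The group $PGL_3(K)$ acts on $G_n$ by conjugation. The action is faithful, since only scalar matrices over $K$ commute with all $1+tE_{ij}$, $i\neq j$.

Index a basis $e_i$ of $K^3$ by the residues modulo $3$, and define
\[
Xe_i=e_{i+1},\qquad Ye_i=\omega^ie_i,\qquad We_i=\sum_j\omega^{ij}e_j.
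\]
Then
\[
YX=\omega XY,\qquad WXW^{-1}=Y,\qquad WYW^{-1}=X^{-1},\qquad W^2e_i=e_{-i},
\]
where the last equality uses $3=1$ in $K$. Let $F$ and $H$ be the images of $\langle X,Y\rangle$ and $\langle W\rangle$ in $PGL_3(K)$. Then $F$ is elementary abelian of order $9$, the group $H$ is cyclic of order $4$, and the involution of $H$ inverts $F$. Thus $FH$ is a Frobenius group.

A matrix over $R$ commuting with $Y$ is diagonal, and if it also commutes with $X$ then it is a scalar $a$. If it belongs to $G_n$, then $a\in1+tR$ and $a^3=1$, so $a=1$. This proves (1).

Put $N=W-1$. Then $N^4=W^4-1=0$, while $N^2=W^2-1\neq0$. So $N$ is nilpotent with a single Jordan block, and the matrices over $R$ commuting with it form the commutative ring $R[N]$. Let $g=a+bN+cN^2\in C_{G_n}(H)$. Then $a\in1+tR$ and $a^3=\det g=1$, so $a=1$. Hence $g^4=1+b^4N^4+c^4N^8=1$. This proves (2).

The element $\operatorname{diag}(1+t,(1+t)^{-1},1)$ of $G_n$ has order at least $n$, because $(1+t)^{2^k}=1+t^{2^k}$. This proves (3).
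\end{proof}

The proof of Theorem \ref{negative} is complete. We record two consequences. The first shows that the bound cannot be saved by passing to a derived subgroup of $G$.

\begin{corollary}
For every fixed $d$ the exponents of the groups $G_n^{(d)}$ are unbounded.
\end{corollary}

\begin{proof}
Let $e=p$ for odd $p$, and $e=4$ for $p=2$. By Lemma \ref{facts} every factor of the derived series of $G_n$ is generated by elements of order dividing $e$. So $G_n/G_n^{(d)}$ has exponent dividing $e^d$, and $G_n^{(d)}$ has exponent at least $n/e^d$.
\end{proof}

\begin{corollary}\label{odd}
Let $H$ be a Frobenius complement of odd order and $p$ a prime divisor of $|H|$. There is a Frobenius group $FH$, with $F$ an elementary abelian $2$-group, which acts on finite $p$-groups $G$ of unbounded exponent so that $C_G(F)=1$ and $C_G(H)$ is elementary abelian.
\end{corollary}

\begin{proof}
Let $H_0\leq H$ have order $p$, and let $F_0H_0$ act on the groups $G_n$ as in Lemma \ref{oddp}. As an $\F_2H_0$-module, $F_0$ is the direct sum of all nontrivial irreducible modules, each taken once.

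Being a Frobenius complement, $H$ has a complex representation in which no nontrivial element has eigenvalue $1$. The sum of its Galois conjugates has the same property, and the restriction of this sum to $H_0$ contains every nontrivial linear character. Since $|H|$ is odd, the character of this sum is the Brauer character of an $H$-module over a finite field of characteristic $2$. Let $F$ be the additive group of that module. Then $FH$ is a Frobenius group, and by Maschke's theorem there is an $H_0$-epimorphism $F\to F_0$. Through it $FH_0$ acts on $G_n$.

Let $G$ be the group of all maps $\theta\colon FH\to G_n$ satisfying $\theta(xy)=\theta(x)^y$ for $x\in FH$ and $y\in FH_0$. This is a direct power of $G_n$, and $FH$ acts on it by $\theta^a(x)=\theta(ax)$. If $\theta$ is fixed by $F$, then $\theta(x)=\theta(fx)=\theta(x)^{f^x}$ for all $f\in F$, so $\theta=1$. If $\theta$ is fixed by $H$, then it is determined by $\theta(1)$, and $\theta(1)\in C_{G_n}(H_0)$. Hence $C_G(H)$ embeds in $C_{G_n}(H_0)$.
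\end{proof}

\section{Lie-theoretic tools}

We will use Zelmanov's theorem on Lie algebras with a polynomial identity \cite{Z2} in the quantitative form deduced in \cite{KS}.

\begin{theorem}\label{zelmanov}
Let $L$ be a Lie algebra over a field $K$ generated by $a_1,\dots,a_d$. Suppose that $L$ satisfies a nontrivial identity $f\equiv0$ and that every commutator in $a_1,\dots,a_d$ is ad-nilpotent of index at most $u$. Then $L$ is nilpotent of $\{d,f,u,K\}$-bounded class.
\end{theorem}

The identity will be supplied by a special case of a theorem of Bahturin and Zaicev \cite{BZ}. For the uniformity in $L$ see \cite{Shu} or \cite[Corollary 5.3]{AS}.

\begin{theorem}\label{BZ}
Let $F$ be a finite soluble group and $K$ a field whose characteristic does not divide $|F|$. There is a nonzero Lie polynomial $f$ such that $f\equiv0$ holds in every Lie $K$-algebra $L$ on which $F$ acts by automorphisms with $C_L(F)=0$.
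\end{theorem}

Let $P$ be a finite $p$-group and $I$ the augmentation ideal of $\F_pP$. Put
\[
D_i=\{g\in P\mid g-1\in I^i\},\qquad L_i=D_i/D_{i+1},\qquad S=\bigoplus_{i\geq0}I^i/I^{i+1}.
\]
The $D_i$ form the Jennings--Lazard--Zassenhaus series of $P$, and $L(P)=\bigoplus L_i$ is the associated Lie algebra. The map $gD_{i+1}\mapsto(g-1)+I^{i+1}$ identifies $L(P)$ with a Lie subalgebra of the associative algebra $S$ (see \cite[Chapters 11 and 12]{DDMS}). Automorphisms of $P$ act on $S$ and on $L(P)$, compatibly with this identification. The subalgebra of $L(P)$ generated by $L_1$ is denoted by $L_p(P)$. For $Q\leq P$ we write $L_i(Q)$ for the image of $Q\cap D_i$ in $L_i$.

The first part of the next lemma is proved in \cite{KS}. For the second see \cite[Chapter 2]{DDMS}.

\begin{lemma}\label{powerful}
\begin{enumerate}
\item If $P$ is a $d$-generator finite $p$-group and $L_p(P)$ is nilpotent of class $c$, then $P$ has a powerful characteristic subgroup of $\{p,c,d\}$-bounded index.
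\item A powerful $p$-group generated by elements of order dividing $m$ has exponent dividing $m$.
\end{enumerate}
\end{lemma}

We will have to extend the ground field, and we need a bound for indices of nilpotency that does not depend on the degree of the extension. This is the purpose of the strong exponent.

\begin{lemma}\label{extension}
Let $Q\leq P$ and $k=\sexp Q$, and let $K$ be any field of characteristic $p$. If $y\in L_i(Q)\otimes K$, then $y^k=0$ in $S\otimes K$. In particular $(\ad y)^k=0$ on $L(P)\otimes K$.
\end{lemma}

\begin{proof}
Put $V=L_i(Q)$ and $U=L_{pi}(Q_{(1)})$. By induction on $k$ it is enough to prove that $y^p\in U\otimes K$. Every $v\in V$ is represented by some $g\in Q\cap D_i$, and $(g-1)^p=g^p-1$. Hence $v^p\in U$ for all $v\in V$.

Choose a basis $v_1,\dots,v_r$ of $V$ and consider the polynomial
\[
\Phi(t_1,\dots,t_r)=(t_1v_1+\dots+t_rv_r)^p-(t_1^pv_1^p+\dots+t_r^pv_r^p)
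\]
in commuting variables, with coefficients in $S$. It has degree less than $p$ in each variable, and its values on $\F_p^r$ lie in $U$. A polynomial over $\F_p$ of degree less than $p$ in each variable that vanishes on $\F_p^r$ is zero. Applying this to the coordinates of $\Phi$ in $S/U$, we see that all coefficients of $\Phi$ lie in $U$. So for $y=\sum\lambda_jv_j$ with $\lambda_j\in K$ we obtain
\[
y^p=\Phi(\lambda_1,\dots,\lambda_r)+\sum\lambda_j^pv_j^p\in U\otimes K.
\]
The last assertion holds because $k$ is a power of $p$, so that $(\ad y)^k=\ad(y^k)$.
\end{proof}

\section{Special subspaces}

Throughout this section $FH$ acts on a finite $p$-group $P$ so that $C_P(F)=1$, and $q\neq p$ is a prime divisor of $|F|$. Let $Z$ be the subgroup generated by the elements of order $q$ in the centre of $F$. It is a nontrivial elementary abelian normal subgroup of $FH$.

Let $K=\F_p[\zeta]$, where $\zeta$ is a primitive $q$th root of unity. We write $\overline V$ for $V\otimes K$. Let $\Gamma=\operatorname{Hom}(Z,K^*)$, written additively. The group $H$ acts on $\Gamma$ by $(\chi h)(z)=\chi(hzh^{-1})$. A nontrivial element of $H$ has no nontrivial fixed points on $Z$, and therefore it has none on $\Gamma$.

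The algebra $\overline S$ is the direct sum of the eigenspaces
\[
\overline S_\chi=\{x\in\overline S\mid x^z=\chi(z)x\text{ for all }z\in Z\},\qquad\chi\in\Gamma,
\]
and we have
\begin{equation}\label{grading}
\overline S_\chi\overline S_\psi\subseteq\overline S_{\chi+\psi},\qquad(\overline S_\chi)^h=\overline S_{\chi h}.
\end{equation}

\begin{definition}
The \emph{special subspaces} of weight $1$ are the subspaces $\overline{L_1}\cap\overline S_\chi$, where $\chi\in\Gamma$. For $i\geq2$, the special subspaces of weight $i$ are the subspaces $[W_1,W_2]$, where $W_1$ and $W_2$ are special subspaces whose weights add up to $i$.
\end{definition}

By (\ref{grading}), a special subspace of weight $i$ is contained in $\overline{L_i}\cap\overline S_\chi$ for some $\chi$. In particular it is centralized by a maximal subgroup of $Z$, so the intersection with a centralizer that appears in the definition in \cite{AS} is automatic here. The special subspaces of weight $1$ generate $\overline{L_p(P)}$, and every commutator in their elements lies in a special subspace.

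\begin{proposition}\label{special}
Let $x$ belong to a special subspace contained in $\overline{L_i}\cap\overline S_\chi$.
\begin{enumerate}
\item If $\chi=0$ and $C_P(Z)$ has exponent $e_0$, then $x$ is ad-nilpotent of $\{e_0,q\}$-bounded index.
\item If $\chi\neq0$ and $q>(2k)^{|H|}$, where $k=\sexp C_P(H)$, then $x$ is ad-nilpotent of index at most $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We can write $x=\sum_{j=0}^{q-2}l_j\otimes\zeta^j$ with $l_j\in C_{L_i}(Z)$. Since $Z$ acts coprimely, each $l_j$ is represented by an element $g_j\in C_P(Z)\cap D_i$. By the solution of the restricted Burnside problem \cite{Z1}, the subgroup $Q=\langle g_0,\dots,g_{q-2}\rangle$ has $\{e_0,q\}$-bounded order. We have $x\in\overline{L_i(Q)}$ and $\sexp Q\leq|Q|$, so Lemma \ref{extension} applies.

(2) Consider the trace $y=\sum_{h\in H}x^h$. It lies in $C_{\overline{L_i}}(H)=\overline{C_{L_i}(H)}$. Lemma \ref{facts}(1), applied to the group $D_i$ and its normal subgroup $D_{i+1}$, shows that $C_{L_i}(H)=L_i(C_P(H))$. Hence Lemma \ref{extension} gives
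\[
0=y^k=\sum_{h_1,\dots,h_k\in H}x^{h_1}x^{h_2}\cdots x^{h_k}.
\]
By (\ref{grading}), the term indexed by $h_1,\dots,h_k$ lies in the eigenspace of the character $\chi h_1+\dots+\chi h_k$. By Lemma \ref{vertex}, this character equals $k\chi$ only if $h_1=\dots=h_k=1$. So the component of $y^k$ in $\overline S_{k\chi}$ is $x^k$. Thus $x^k=0$, and $(\ad x)^k=0$ since $k$ is a power of $p$.
\end{proof}

The examples of Lemma \ref{oddp} show how the argument in (2) breaks down for $q=2$. The matrix $x=J_{12}$ is an eigenvector for $F$, and its trace over $H$ is $\pm(h-h^{-1})$. The $p$th power of this trace is zero, while $x^p=\pm x$.

\section{Proof of the positive result}

We can now prove the following theorem. Note that the orders of $G$ and $H$ are not assumed to be coprime.

\begin{theorem}\label{positive}
Let $m$ be a positive integer and $FH$ a Frobenius group such that every prime divisor of $|F|$ exceeds $(2m)^{|H|}$. Suppose that $FH$ acts on a finite group $G$ so that $C_G(F)=1$ and $\sexp C_G(H)$ divides $m$. Then $G$ has $\{m,|FH|\}$-bounded exponent.
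\end{theorem}

By Lemma \ref{sexp}, the hypothesis on $C_G(H)$ holds if its exponent divides a squarefree number $m$. It also holds with $m=e^d$ if $C_G(H)$ has exponent $e$ and derived length $d$. Theorem \ref{negative} shows that the hypothesis on $|F|$ cannot be omitted in either case.

\begin{proof}
We use induction on $|F|$. The hypotheses pass to $FH$-invariant subgroups of $G$. By the remark after Lemma \ref{facts}, it suffices to bound the order of an element $g$ of an $FH$-invariant Sylow $p$-subgroup, where $p$ divides $m$. Let $P=\langle g^{FH}\rangle$. This is an $FH$-invariant $p$-group with at most $|FH|$ generators. Since $p\leq m$, the prime $p$ does not divide $|F|$.

Choose a prime divisor $q$ of $|F|$, and let $Z$ and $K$ be as in Section 5. If $Z=F$, then $C_P(Z)=1$. Otherwise the Frobenius group $(F/Z)H$ acts on $C_P(Z)$ and satisfies the hypotheses of the theorem, so induction applies. In both cases $C_P(Z)$ has $\{m,|FH|\}$-bounded exponent.

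Let $L=\overline{L_p(P)}$. Choose a basis $a_1,\dots,a_d$ of $\overline{L_1}$ consisting of eigenvectors for $Z$. These elements generate $L$, and $d\leq|FH|$. Every commutator in them lies in a special subspace. By Proposition \ref{special}, all these commutators are ad-nilpotent of $\{m,|FH|\}$-bounded index.

By Lemma \ref{facts}(1) we have $C_L(F)=0$. So Theorem \ref{BZ} shows that $L$ satisfies an identity depending only on $F$ and $K$. For given $m$ and $|FH|$ there are only finitely many possibilities for $F$ and $K$. It now follows from Theorem \ref{zelmanov} that $L$, and hence $L_p(P)$, is nilpotent of $\{m,|FH|\}$-bounded class.

By Lemma \ref{powerful}(1), $P$ has a powerful characteristic subgroup $T$ of $\{m,|FH|\}$-bounded index. By Lemma \ref{facts}(2), $T$ is generated by the subgroups $C_T(H)^f$, whose exponents divide $m$. So $T$ has exponent dividing $m$ by Lemma \ref{powerful}(2). The order of $g$ is therefore at most $m|P:T|$, which is $\{m,|FH|\}$-bounded.
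\end{proof}

\section{Complements of order two}

The complements in Theorem \ref{negative} have order at least $3$. This cannot be improved. If $|H|=2$, then $F$ is abelian and is inverted by $H$, and the following easy consequence of Theorems \ref{KS} and \ref{KMS} applies.

\begin{proposition}\label{two}
Suppose that $F$ is abelian and that $H$ normalizes every subgroup of $F$. If $FH$ acts on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ has exponent dividing $e$, then $G$ has $\{e,|FH|\}$-bounded exponent.
\end{proposition}

\begin{proof}
We may assume that $G$ is a nontrivial $p$-group, and we use induction on $|F|$. Write $F=F_p\times F_{p'}$. The $p$-group $F_p$ acts on the $p$-group $C_G(F_{p'})$ without nontrivial fixed points, so $C_G(F_{p'})=1$. Replacing $F$ by $F_{p'}$, we may assume that $p$ does not divide $|F|$.

If $F$ is cyclic, Theorem \ref{KMS} applies. Otherwise $F$ has a noncyclic subgroup $A$ of order $q^2$ for some prime $q$. For $1\neq a\in A$ the subgroup $\langle a\rangle$ is normal in $FH$, so the Frobenius group $(F/\langle a\rangle)H$ acts on $C_G(a)$. By induction $C_G(a)$ has $\{e,|FH|\}$-bounded exponent. The result now follows from Theorem \ref{KS}.
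\end{proof}

Together with Theorem \ref{negative} this gives the following.

\begin{corollary}
Let $r$ be a prime. Problem \ref{problem} has a positive answer for all Frobenius groups with complement of order $r$ if and only if $r=2$.
\end{corollary}

\end{document}
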